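\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Asymptotically Equiangular Frames from\\ Abelian Group Fourier Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frames of low coherence are used in coding, compressive sensing and quantum measurement, and one way to build them is to select rows of the Fourier matrix of a finite group. Thill and Hassibi selected rows along orbits of automorphisms. For a finite field of size $n$ and a divisor $m$ of $n-1$, they obtained coherence within a factor of about $\sqrt{n/m-1}$ of the Welch bound.

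We show that when $m/n$ stays away from $0$ and $1$, another selection reduces this factor to $1+o(1)$, for every finite abelian group and with no divisibility condition. The frames are tight, and every inner product between distinct vectors has modulus asymptotic to the Welch bound. This applies in particular to choosing any fixed proportion of the rows of a Sylvester Hadamard matrix. We deduce that the Welch bound is asymptotically sharp in $\R^m$ at every fixed redundancy, and in $\C^m$ throughout the range $\sqrt n\le m\le n-\sqrt n$.
\end{abstract}

\section{Introduction:\\ Coherence and the Welch Bound}

Let $\M$ be an $m\times n$ real or complex matrix with unit-norm columns $\varphi_1,\dots,\varphi_n$, where $m<n$. The columns form a \textit{tight frame} if $\M\M^*=\frac nm\mathbf I$. The ratio $n/m$ is their \textit{redundancy}, and their \textit{coherence} is $\mu=\max_{i\ne j}|\langle\varphi_i,\varphi_j\rangle|$. The benchmark for coherence is the following bound.

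\begin{theorem}[\cite{Welch,SH}]
Any $n$ unit vectors in $\C^m$ satisfy
\begin{align}
\mu\ge\mu_W(m,n):=\sqrt{\frac{n-m}{m(n-1)}}.
\end{align}
Equality holds exactly for tight frames that are \textit{equiangular}, meaning that $|\langle\varphi_i,\varphi_j\rangle|$ is the same for all $i\ne j$.
\end{theorem}

Rows of an abelian group Fourier matrix give equality exactly when they are indexed by a difference set \cite{XZG,DF}, and difference sets exist only for special parameters. Thill and Hassibi \cite{TH} therefore sought selections with $\mu/\mu_W$ bounded. There is also a large literature on families with $\mu/\mu_W\to1$, whose parameters are tied to particular algebraic constructions; see \cite{LWCC,WWFY} and their references.

The results closest to ours concern redundancy $2$. Schmidt's theorem on balanced Boolean functions \cite{Schmidt}, proved along with the Patterson--Wiedemann conjecture, says that half of the rows of a Sylvester Hadamard matrix can be chosen with $\mu/\mu_W\to1$. The recent preprints of OpenAI on Littlewood polynomials \cite{OAI1,OAI2} give $m=n/2+O(\sqrt n)$ rows of the $n\times n$ discrete Fourier matrix for which all inner products have modulus $(1+o(1))\mu_W$. We obtain the latter conclusion for every fixed redundancy greater than $1$ and every abelian group.

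Our plan comes from \cite{OAI1}. One builds a nearly two-valued auxiliary function, spreads its Fourier coefficients, packs copies of its spectrum by a hypergraph matching, and rounds the result by discrepancy theory. For cyclic groups, that argument can be adapted to other redundancies by changing the initial value in its recursion. The main obstacle lies in groups of bounded exponent, such as $\Z_2^r$, where the slowly varying quadratic phases of \cite{OAI1} are unavailable. There we use a stopped random walk with an adjustable real step size, and we make its nonzero Fourier coefficients exactly equal in modulus. A second construction treats a large cyclic factor together with an arbitrary cofactor. No result of \cite{OAI1,OAI2} is assumed.

Section~\ref{sec:harmonic} recalls the bounds of \cite{TH} and states the main theorem. Sections~\ref{sec:round} and~\ref{sec:pack} provide the rounding and packing tools, and Sections~\ref{sec:bounded} and~\ref{sec:cyclic} give the two constructions. Section~\ref{sec:welch} draws the consequences for unrestricted frames. The proof of the packing lemma is in the Appendix.

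\section{Harmonic Frames}
\label{sec:harmonic}

Write $\Z_d=\Z/d\Z$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. Let $G$ be an abelian group of order $n$. We write its dual additively, as $\hat G=\operatorname{Hom}(G,\T)$, and we set $\hat f(\xi)=\sum_{g\in G}f(g)e(-\xi(g))$. Since $\hat G\cong G$, we may index the rows of the group Fourier matrix by $G$. A subset $A\subset G$ of size $m$ then gives the \textit{harmonic frame}
\begin{align}
\M_A=\frac1{\sqrt m}\big[e(\xi(g))\big]_{g\in A,\ \xi\in\hat G}.
\end{align}
It is unit-norm and tight, by orthogonality of characters. The inner product of columns $\xi$ and $\xi'$ has modulus $|\hat1_A(\xi-\xi')|/m$.

\begin{theorem}[\cite{TH}]
\label{thm:TH}
Let $G$ be the additive group of the field $\F_n$, let $A$ be the subgroup of $\F_n^\times$ of order $m$, and put $\kappa=(n-1)/m$ and $\beta=\sqrt n/m$. The coherence of $\M_A$ satisfies
\[
\mu\le\frac1\kappa\Big((\kappa-1)\beta+\frac1m\Big).
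\]
If $n$ and $m$ are odd, then
\[
\mu\le\frac1\kappa\sqrt{\Big(\frac1m+\Big(\frac\kappa2-1\Big)\beta\Big)^2+\frac{\kappa^2\beta^2}4}.
\]
\end{theorem}

For fixed $\kappa\ge2$ and $n\to\infty$, these bounds exceed $\mu_W$ by the limiting factors
\[
\sqrt{\kappa-1}\qquad\text{and}\qquad\sqrt{\frac{(\kappa-1)^2+1}{2(\kappa-1)}},
\]
while the general automorphism bound of \cite{TH} gives $\sqrt\kappa$ for the same frames. All three factors exceed $1$ for $\kappa\ge3$ and have order $\sqrt\kappa$. Our main theorem replaces them by $1$.

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there is an $n_0$ with the following property. If $G$ is any abelian group of order $n\ge n_0$, and $m$ is any integer with $\eps n\le m\le(1-\eps)n$, then there is a set $A\subset G$ of size $m$ such that the columns of the tight frame $\M_A$ satisfy
\begin{align}
(1-\eps)\mu_W(m,n)\le|\langle\varphi_i,\varphi_j\rangle|\le(1+\eps)\mu_W(m,n)\qquad\text{for all }i\ne j.
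\label{eq:main}
\end{align}
\end{theorem}

\begin{IEEEproof}
The proof is completed in Section~\ref{sec:finish}.
\end{IEEEproof}

Two other features of the frames of Theorem~\ref{thm:TH} are kept. For $G=\Z_p^r$ the entries of $\sqrt m\,\M_A$ are $p^{th}$ roots of unity, and for $p=2$ its rows are rows of a Sylvester Hadamard matrix. Also, translating $A$ preserves (\ref{eq:main}), so we may assume $0\notin A$. The columns then sum to zero, and the average coherence $\frac1{n-1}\max_i|\sum_{j\ne i}\langle\varphi_i,\varphi_j\rangle|$ equals $\frac1{n-1}$.

\section{Choosing the Rows Fractionally}
\label{sec:round}

Fix $0<\delta<1$, which will be the limit of $m/n$, and put $V=\delta(1-\delta)$. We first relax the function $1_A-\delta$.

\begin{definition}
An \textit{$\eps$-selector} on $G$ is a function $f:G\to[-\delta,1-\delta]$ with
\[
\sum_g f(g)^2\ge(V-\eps)n\qquad\text{and}\qquad\max_{\xi\in\hat G}|\hat f(\xi)|^2\le(V+\eps)n.
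\]
\end{definition}

To pass from a selector to a set we use Spencer's theorem \cite{Spencer}: if $\mathbf B\in[-1,1]^{r\times s}$ and $s\le r$, then some $u\in\{\pm1\}^s$ has $\|\mathbf Bu\|_\infty=O(\sqrt{s\log(2r/s)})$, with an absolute constant. The next lemma is the rounding argument of \cite{OAI1} in matrix form. It refines the dyadic rounding of \cite{LSV}.

\begin{lemma}
\label{lem:round}
Let $\mathbf B$ be a complex matrix with $n$ rows, at most $n$ columns, and entries of modulus at most $1$. Let $x$ have entries in $[0,1]$ with $\sum x_j(1-x_j)\le\zeta n$, where $0<\zeta\le1$. Then there is a zero-one vector $x'$ with
\[
\|\mathbf B(x'-x)\|_\infty=O\big(\sqrt{n\zeta\log(4/\zeta)}\big).
\]
\end{lemma}

\begin{IEEEproof}
Replacing $x_j$ by $1-x_j$ and negating column $j$ where necessary, we may assume $x_j\le\frac12$, so that $\sum x_j\le2\zeta n$. Round each $x_j$ down to a multiple of $2^{-h}$, where $n2^{-h}\le\sqrt{\zeta n}$.

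For $i=h,\dots,1$ in turn, consider the coordinates that are odd multiples of $2^{-i}$. Add $\pm2^{-i}$ to them, with signs given by Spencer's theorem for the real and imaginary parts of their columns. Reverse all these signs if needed so that $\sum x_j$ does not increase. All coordinates are now multiples of $2^{1-i}$ in $[0,1]$.

At most $\min(n,2^{i+1}\zeta n)$ coordinates move at step $i$. Since $s\log(4n/s)$ increases on $(0,n]$, the error of that step is $O(2^{-i/2}\sqrt{n\zeta\log(4/\zeta)})$. Summing over $i$ proves the lemma.
\end{IEEEproof}

We apply this twice. The first application is on the Fourier side, in the spirit of K\"orner's correction \cite{Korner}, and supplies the lower bound in (\ref{eq:main}).

\begin{lemma}
\label{lem:select}
Consider a sequence of pairs $(G,m)$ with $n\to\infty$ and $m/n\to\delta$, in which $G$ has an $o(1)$-selector. Then there are sets $A\subset G$ of size $m$ with $|\hat1_A(\xi)|=\sqrt{Vn}+o(\sqrt n)$, uniformly over $\xi\ne0$.
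\end{lemma}

\begin{IEEEproof}
Let $f$ be the selector and $R=\max|\hat f|$. By Parseval's identity, $R^2=(V+o(1))n$. Write $\hat f(\xi)=(2x_\xi-1)Ru_\xi$, with $x_\xi=x_{-\xi}\in[\frac12,1]$, $|u_\xi|=1$ and $u_{-\xi}=\overline{u_\xi}$. Then
\[
\sum_\xi4x_\xi(1-x_\xi)=n-\frac n{R^2}\sum_gf(g)^2=o(n).
\]
Apply Lemma~\ref{lem:round} with one column for each set $\{\xi,-\xi\}$, whose entry in row $g$ is $\frac12\sum_{\xi'\in\{\xi,-\xi\}}u_{\xi'}e(\xi'(g))$. By Fourier inversion, the real function with Fourier transform $(2x'_\xi-1)Ru_\xi$ differs from $f$ by at most $(4R/n)\,o(\sqrt n)=o(1)$ at each point. Subtract its mean, which is $\pm R/n$. We obtain a real function $f_1$ with
\[
\|f_1-f\|_\infty=o(1),\qquad\hat f_1(0)=0,\qquad|\hat f_1(\xi)|=R\quad(\xi\ne0).
\]

For a suitable $\tau\to0$, the function $y=m/n+(1-\tau)f_1$ takes values in $[0,1]$. It has sum $m$, and
\[
\sum_gy(g)(1-y(g))=m-\frac{m^2}n-(1-\tau)^2\frac{n-1}nR^2=o(n).
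\]
Lemma~\ref{lem:round}, applied to the Fourier matrix, gives a set $A'$ with $\|\hat1_{A'}-\hat y\|_\infty=o(\sqrt n)$. In particular $|A'|=m+o(\sqrt n)$. Adding or deleting $o(\sqrt n)$ elements produces $A$.
\end{IEEEproof}

\section{Packing Copies of a Spectrum}
\label{sec:pack}

We will split $G$ into blocks and place a copy of a fixed function $F$ on each. If the copies have disjoint spectra, then each Fourier coefficient of the whole comes from a single block, as in McFarland's difference sets \cite{McFarland}. The frequencies of $F$ will satisfy many linear relations, but the following condition on pairs is enough for packing.

\begin{definition}
Let $\Lambda$ be $\Z$ or $\Z_d$. A finite set $S=-S\subset\Lambda^k$ is \textit{separated} if each $a\in S$ has a coordinate equal to $\pm1$, and the only multiples of $a$ in $S$ are $\pm a$.
\end{definition}

\begin{lemma}
\label{lem:pair}
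Let $S\subset\Lambda^k$ be separated, let $\Gamma$ be a finite $\Lambda$-module, and let $\pi$ be uniform in $\Gamma^k$. Then $a\cdot\pi$ is uniform in $\Gamma$ for each $a\in S$. If $a,b\in S$ and $b\ne\pm a$, there is a nonzero $\lambda\in\Lambda$, depending only on $a$ and $b$, such that
\[
\Pr(a\cdot\pi=\xi,\ b\cdot\pi=\xi')\le\frac1{|\Gamma|\,|\lambda\Gamma|}\qquad\text{for all }\xi,\xi'\in\Gamma.
\]
\end{lemma}

\begin{IEEEproof}
Say $a_1=\pm1$. Conditioning on all coordinates except $\pi_1$ gives the first claim. The vector $b'=b-a_1b_1a$ is nonzero and has $b'_1=0$. Let $\lambda=b'_j\ne0$. Given the coordinates other than $\pi_1$ and $\pi_j$, the two equations determine $\lambda\pi_j$. Given $\pi_j$ as well, they determine $\pi_1$.
\end{IEEEproof}

The next lemma is an abstract version of the interval packing in \cite{OAI1}.

\begin{lemma}
\label{lem:pack}
For all $\eps>0$ and $C\ge1$ there is an $\eta>0$ for which the following holds. Suppose that
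\begin{itemize}
\item $\Omega$ is a set of size at most $\nu$, partitioned into \textit{cells} of size at most $C$;
\item for $i=1,\dots,s$, where $s\le C$, the \textit{tiles of type $i$} are subsets of $\Omega$ of size $b_i\ge1$, each contained in a cell;
\item the tiles of type $i$ are divided into $r_i\le C$ classes, each consisting of pairwise disjoint tiles;
\item $W$ is a nonnegative measure of mass at least $1-\eps$ on tuples $(B_1,\dots,B_s)$, with $B_i$ a tile of type $i$, such that for all tiles $B,B'$ and all $i\ne j$,
\begin{align}
W(B_i=B)\le\frac{b_i}{r_i\nu},\qquad W(B_i=B,\ B_j=B')\le\frac\eta\nu.
\label{eq:W}
\end{align}
\end{itemize}
Then the support of $W$ contains at least $(1-3\eps)\nu/(b_1+\dots+b_s)$ tuples whose tiles, taken all together, are pairwise disjoint.
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Small Alphabets: Groups of Bounded Exponent}
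\label{sec:bounded}

In this section and the next we fix $0<\eps<V/10$. A function $F$ of mean zero with values in $[-\delta,1-\delta]$ satisfies
\begin{align}
V-\E F^2=\E(F+\delta)(1-\delta-F)\ge0.
\label{eq:defect}
\end{align}

\subsection{A Function with Equal Fourier Magnitudes}

The key point of the next lemma is that the common magnitude of the coefficients can be tuned continuously. This lets us match the size of the spectrum to the order of the group.

\begin{lemma}
\label{lem:tree}
Let $d\ge2$ and $\omega=e(1/d)$. There is an $R\ge1$, depending only on $d$ and $\eps$, with the following property. For every $\theta\in[\eps/d,\eps]$ there are an integer $k$, a separated set $S\subset\Z_d^k$, and a function $F(z)=\sum_{a\in S}c_a\omega^{a\cdot z}$ on $\Z_d^k$ with values in $[-\delta,1-\delta]$, such that
\[
|c_a|=\theta/R\quad\text{for all }a\in S,\qquad V-3\eps\le\sum_{a\in S}|c_a|^2\le V.
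\]
\end{lemma}

\begin{IEEEproof}
\textit{Step 1: a stopped walk.} Put $\psi(u)=\omega^u+\omega^{-u}$ if $d\ge3$, and $\psi(u)=(-1)^u$ if $d=2$. Let $T=\lceil d^2/\eps^3\rceil$. Take one variable $z_w\in\Z_d$ for each word $w$ over $\Z_d$ of length $|w|<T$, and let $k_0$ be the number of these variables. A point $z\in\Z_d^{k_0}$ determines a path, which starts at the empty word and moves from $w$ by appending the letter $z_w$. Let $I_w(z)$ be the indicator that the path visits $w$.

The \textit{height} of a word is the sum of $\theta\psi(u)$ over its letters $u$. Call a word of length less than $T$ \textit{live} if it and all its prefixes have heights in $[-\delta+2\eps,1-\delta-2\eps]$. The empty word is live. Define
\[
F_0(z)=\theta\sum_{w\text{ live}}I_w(z)\psi(z_w).
\]
This is the height of the first word on the path that is not live. Since $|\theta\psi|\le2\eps$, it lies in $[-\delta,1-\delta]$.

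The indicator $I_w$ prescribes the values of the $|w|$ variables indexed by proper prefixes of $w$. So the frequencies of the term $w$ are the vectors $a$ that have $a_w=\pm1$, are arbitrary on the proper prefixes of $w$, and vanish elsewhere. Each has a coefficient of modulus $\theta d^{-|w|}$. Different words give different frequencies, because $w$ is the longest word in the support of $a$.

The set $S_0$ of all these frequencies is separated. Indeed, suppose $a,ta\in S_0$. Then $t$ is a unit, since $ta$ has a coordinate $\pm1$. So $a$ and $ta$ have the same support and belong to the same word $w$, and comparing coordinates at $w$ gives $t=\pm1$.

By orthogonality $\E F_0=0$ and
\[
1\ge\E F_0^2\ge\theta^2\,\E\sum_{w\text{ live}}I_w.
\]
Hence the path contains $T$ live words with probability at most $1/(\theta^2T)\le\eps$. Otherwise $F_0$ is within $2\eps$ of $-\delta$ or of $1-\delta$. By (\ref{eq:defect}), $V-3\eps\le\E F_0^2\le V$.

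\textit{Step 2: equalizing the magnitudes.} For $b\in\Z_d^{k_0}$ let $\ord(b)$ be its additive order. The function $(x,y)\mapsto\omega^{y\,b\cdot x}$ on $\Z_d^{k_0}\times\Z_d$ has, at the frequency $(\xi,\eta)$, the coefficient
\[
\frac1d\sum_{y:\ yb=\xi}\omega^{-\eta y}.
\]
The sum is empty or runs over a coset of a subgroup of size $d/\ord(b)$. So every nonzero coefficient has modulus $1/\ord(b)$.

If $a$ has a coordinate $\pm1$, then $\mathbf La$ is equidistributed in $\Z_d^{k_0}$ as $\mathbf L$ runs over all $k_0\times k_0$ matrices over $\Z_d$. Therefore
\[
R:=\prod_{\mathbf L}\ord(\mathbf La)
\]
is the same for all such $a$, and depends only on $d$ and $k_0$. For $1\le i<T$ let $\mathbf P_i$ be the coordinate projection onto the words of length at least $i$. Let $\mathcal L$ consist of all matrices other than $\mathbf P_1,\dots,\mathbf P_{T-1}$. If $a\in S_0$ belongs to the word $w$, then $\ord(\mathbf P_ia)$ is $d$ for $i\le|w|$ and $1$ otherwise. Thus
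\begin{align}
\prod_{\mathbf L\in\mathcal L}\ord(\mathbf La)=R\,d^{-|w|}.
\label{eq:orders}
\end{align}

Introduce new variables $x_{\mathbf L}\in\Z_d^{k_0}$ and $y_{\mathbf L}\in\Z_d$ for each $\mathbf L\in\mathcal L$, and set
\[
F=F_0\Big(z+\sum_{\mathbf L\in\mathcal L}y_{\mathbf L}\mathbf L^{\top}x_{\mathbf L}\Big).
\]
This function has the same distribution of values as $F_0$. The substitution turns $\omega^{a\cdot z}$ into $\omega^{a\cdot z}\prod_{\mathbf L\in\mathcal L}\omega^{y_{\mathbf L}(\mathbf La)\cdot x_{\mathbf L}}$, whose factors involve disjoint sets of variables. By (\ref{eq:orders}), each nonzero coefficient of $F$ has modulus $\theta d^{-|w|}/(Rd^{-|w|})=\theta/R$. The spectrum of $F$ is symmetric because $F$ is real, and it is separated because its $z$-components lie in $S_0$.
\end{IEEEproof}

\subsection{Building the Selector}

\begin{theorem}
\label{thm:bounded}
In any sequence of abelian groups with bounded exponent and with orders tending to infinity, infinitely many members have a $3\eps$-selector.
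\end{theorem}

\begin{IEEEproof}
Write each group as a product of nontrivial cyclic groups. Only finitely many orders occur. Pass to a subsequence in which the number of factors of each order is either constant, or tends to infinity with fixed parity. Let $d\ge2$ be the least common multiple of the orders of the second kind. Then
\[
G\cong G_0\times Z\times Z,
\]
where $G_0$ is fixed, $dZ=0$, and $Z$ has a direct factor $\Z_d^h$ with $h\to\infty$.

Take $R$ from Lemma~\ref{lem:tree}. Since $\sqrt V>\eps$, there is an integer $c\ge0$ with
\[
\theta:=R\,d^{-c}\sqrt{\frac{V|G_0|}{1-3\eps}}\in[\eps/d,\eps].
\]
Fix the corresponding $F$ and $S$. Once $h\ge c$ we can write $Z=\Z_d^c\times Z'$, and so $G=X\times Y$ with $X=Z\times\Z_d^c$ and $Y=G_0\times Z'$. Then $|Y|/|X|=|G_0|d^{-2c}$. The common magnitude $\gamma=\theta/R$ satisfies
\begin{align}
\gamma^2=\frac{V|Y|}{(1-3\eps)|X|},\qquad\text{and hence}\qquad|Y|\le\frac{(1-3\eps)|X|}{|S|},
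\label{eq:fit}
\end{align}
because $|S|\gamma^2\le V$.

Let $\pi$ be uniform in $\hat X^k$. We apply Lemma~\ref{lem:pack} with singletons as cells and tiles, and with $b_i=r_i=1$.
\begin{itemize}
\item If $d=2$, take $\Omega=\hat X$ and $\nu=|X|$. There is one type for each $a\in S$, and its tile is $a\cdot\pi$.
\item If $d\ge3$, let $\Omega$ be the set of pairs $\{\xi,-\xi\}$ with $2\xi\ne0$, and take $\nu=|X|/2$. There is one type for each pair $\pm a$, and its tile is the pair $\pm a\cdot\pi$. We discard the event that $2a\cdot\pi=0$ for some $a$, which has probability at most $|S|/|2\hat X|$.
\end{itemize}
Let $W$ be the resulting distribution of tuples. For nonzero $\lambda\in\Z_d$ we have $|\lambda\hat X|\ge2^h$, so Lemma~\ref{lem:pair} gives all the hypotheses once $h$ is large. By (\ref{eq:fit}), we obtain points $\pi_y\in\hat X^k$, one for each $y\in Y$, such that the characters $a\cdot\pi_y$, for $a\in S$ and $y\in Y$, are all distinct.

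Since $dX=0$, we may regard $\pi_y$ as a homomorphism $X\to\Z_d^k$. Define
\[
f(x,y)=F(\pi_y(x)).
\]
For each $y$, orthogonality gives $\sum_xf(x,y)^2=|X|\sum|c_a|^2\ge(V-3\eps)|X|$. In any Fourier coefficient of $f$, the sum over $x$ leaves at most one pair $(a,y)$. Hence
\[
|\hat f|^2\le\gamma^2|X|^2=\frac{Vn}{1-3\eps}\le(V+3\eps)n.
\]
\end{IEEEproof}

\section{Groups with a Large Cyclic Factor}
\label{sec:cyclic}

A large cyclic group may have no useful subgroups. As in \cite{OAI1}, we take intervals as blocks and use quadratic phases on them. We need the following standard estimate; compare \cite[Section 2]{BB}.

\begin{lemma}
\label{lem:chirp}
Fix a smooth $\sigma:\R\to[0,1]$ with compact support in $(0,1)$, and a real $\beta$ with $0<|\beta|<1$. Let $I_\beta\subset\T$ be the image of the open interval between $0$ and $\beta$. As $L\to\infty$, uniformly in $\xi\in\T$,
\[
\Big|\sum_{t\in\Z}\sigma(t/L)\,e\Big(\frac{\beta t^2}{2L}-\xi t\Big)\Big|\le\sqrt{L/|\beta|}\;1_{I_\beta}(\xi)+O(L^{-1/2}).
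\]
\end{lemma}

\begin{IEEEproof}
By Poisson summation the sum equals $\sum_{y\in\xi+\Z}U(y)$, where
\[
U(y)=L\int\sigma(x)\,e\big(L(\beta x^2/2-yx)\big)\,dx.
\]
For $|y|\ge2$, two integrations by parts give $U(y)=O(L^{-1}y^{-2})$. For the remaining $y$, Fourier inversion for $\sigma$ and the Fresnel integral give
\[
|U(y)|=\sqrt{\frac L{|\beta|}}\,\Big|\int\hat\sigma(s)\,e\Big(\frac{sy}\beta-\frac{s^2}{2L\beta}\Big)ds\Big|=\sqrt{\frac L{|\beta|}}\,\big(\sigma(y/\beta)+O(1/L)\big).
\]
At most one $y\in\xi+\Z$ has $\sigma(y/\beta)\ne0$, and none does unless $\xi\in I_\beta$.
\end{IEEEproof}

\subsection{Building the Selector}

\begin{theorem}
\label{thm:cyclic}
There is an $N_0=N_0(\delta,\eps)$ such that $G=\Z_N\times H$ has a $3\eps$-selector for every $N\ge N_0$ and every finite abelian group $H$.
\end{theorem}

\begin{IEEEproof}
\textit{Step 1: a function on a torus.} We use the recursion of \cite{OAI1}, started at $\delta$. Put $u_0=\delta$ and
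\[
u_j=u_{j-1}+u_{j-1}(1-u_{j-1})\cos2\pi z_j.
\]
Each $u_j$ has values in $[0,1]$ and mean $\delta$ on $\T^j$. The numbers $\beta_j=\E\,u_j(1-u_j)$ satisfy
\[
\beta_j=\beta_{j-1}-\tfrac12\E\,u_{j-1}^2(1-u_{j-1})^2\le\beta_{j-1}-\tfrac12\beta_{j-1}^2,
\]
so they tend to $0$. Fix $k\ge2$ with $\beta_k\le\eps$, and write
\[
F=u_k-\delta=\sum_{a\in S}c_ae(a\cdot z),\qquad c_a\ne0.
\]
By (\ref{eq:defect}), $V-\eps\le\sum|c_a|^2\le V$. The last nonzero coordinate of each $a\in S$ is $\pm1$, so $S\subset\Z^k$ is separated. Fix $v\in\Z^k$ such that the integers $j_a=a\cdot v$, for $a\in S$, are distinct and nonzero.

\textit{Step 2: spreading by Gauss sums.} By the prime number theorem we can choose distinct, arbitrarily large primes $p_a=p_{-a}$, one for each pair $\pm a$, such that the numbers $p_a|c_a|^2/|j_a|$ are within a factor $1+\eps$ of each other. Take them so large that they exceed $|S|$, and that any $a,b\in S$ with $b\ne\pm a$ are linearly independent modulo each of them. Let $Q$ be the product of these primes, and put
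\[
D_a=Q/p_a,\qquad\Sigma=\sum_{a\in S}|j_a|D_a.
\]
The ratios $|c_a|^2/(|j_a|D_a)$ are within a factor $1+\eps$ of each other, and the smallest is at most $V/\Sigma$. Thus
\begin{align}
\frac{|c_a|^2}{|j_a|D_a}\le(1+\eps)\frac V\Sigma\qquad(a\in S).
\label{eq:ratio}
\end{align}

Modulo $p_a$, each $b\ne\pm a$ is orthogonal to only a fraction $1/p_a$ of the hyperplane $a^\perp$. So the Chinese remainder theorem gives $w\in\Z^k$ such that $p_a$ divides $b\cdot w$ exactly when $b=\pm a$. The fraction $a\cdot w/Q$ then has reduced denominator $D_a$, which is odd. The evaluation of quadratic Gauss sums gives, for $t\in\Z$,
\begin{align}
e\Big(\frac{(a\cdot w)t^2}Q\Big)=\sum_{l\in\Z_{D_a}}g_{a,l}\,e\Big(\frac{lt}{D_a}\Big),\qquad|g_{a,l}|=D_a^{-1/2}.
\label{eq:gauss}
\end{align}

\textit{Step 3: the cofactor.} Fix a multiple $J$ of $2\prod_a|j_a|$ with $\sum_a|j_a|\le\eps J$. Write $H=H_1\times H_2$, where every prime factor of $|H_1|$ divides $J$, and $|H_2|$ is coprime to $J$.

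An abelian group has a subgroup of each order dividing its own. So there is a subgroup $X\le H_1$ with $|H_1|=\ell|X|^2$, where $\ell$ is squarefree and hence $\ell\le J$. Let $Y$ be a set of coset representatives for $X$ in $H_1$, so that $|Y|=\ell|X|$.

On $H_2=\prod\Z_{n_i}$ define $\phi(h)=\sum h_i^2/n_i\in\T$. Since $2j_a$ is coprime to $|H_2|$, the Fourier transform of $e(j_a\phi)$ has constant modulus $\sqrt{|H_2|}$.

\textit{Step 4: packing.} Let $P$ be a large even integer, to be fixed independently of $N$ and $H$. Put $M=JQP$ and $\Gamma=\Z_M\times\hat X$. For $\pi=(\alpha,\rho)\in\Z_M^k\times\hat X^k=\Gamma^k$ define
\[
B_a(\pi)=\Big(\frac{a\cdot\alpha}M+\frac1{D_a}\Z+I_{j_a/M}\Big)\times\{a\cdot\rho\}\subset\T\times\hat X.
\]
This is a union of $D_a$ disjoint arcs, and $B_{-a}(\pi)=-B_a(\pi)$. We claim that there is a set $\Pi\subset\Gamma^k$ with
\begin{align}
|\Pi|\ge(1-3\eps)M|X|/\Sigma
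\label{eq:Pi}
\end{align}
such that the sets $B_a(\pi)$, for $a\in S$ and $\pi\in\Pi$, are pairwise disjoint.

Identify $(u,\chi)\in\Gamma$ with the arc $(\frac uM,\frac{u+1}M)\times\{\chi\}$. Apart from endpoints, $B_a(\pi)$ is then a translate in $\Gamma$ of
\[
E_a=\big(\{0,\dots,|j_a|-1\}+p_aJP\,\Z_M\big)\times\{0\}.
\]
Endpoints do not affect disjointness, since the sets $B_a(\pi)$ are open. We use Lemma~\ref{lem:pack} with the following data.
\begin{itemize}
\item A cell is a subset of $\Gamma$ on which $\chi$ and $\lfloor u/J\rfloor\bmod P$ have prescribed values. It has $JQ$ elements.
\item $\Omega$ is the union of the cells with $\lfloor u/J\rfloor\bmod P$ in $[0,P/2)$, and $\nu=|\Omega|=|\Gamma|/2$. Negation of arcs acts by $(u,\chi)\mapsto(-1-u,-\chi)$. It permutes the cells and exchanges $\Omega$ with its complement.
\item There is one type for each pair $\pm a$. Its tiles are the translates of $E_a$ that lie in a cell of $\Omega$, and they have size $|j_a|D_a$. Sorting them by left endpoint modulo $|j_a|$ gives $|j_a|$ classes of pairwise disjoint tiles.
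\item Take $\pi$ uniform in $\Gamma^k$, and discard the event that some $B_a(\pi)$ meets two cells. This event has probability at most $\sum_a|j_a|/J\le\eps$. The tile of type $\pm a$ is whichever of $B_a(\pi)$ and $B_{-a}(\pi)$ lies in $\Omega$. This defines $W$.
\end{itemize}
A given tile of type $\pm a$ arises from at most $2D_a$ values of $a\cdot\pi$. Its mass is therefore at most $2D_a/|\Gamma|$, which is the first bound in (\ref{eq:W}). By Lemma~\ref{lem:pair}, two given tiles of different types have joint mass at most $4Q^2/(|\Gamma||\lambda\Gamma|)$. Here $|\lambda\Gamma|\ge M/|\lambda|$, and $\lambda$ belongs to a fixed finite set. The constant $C$ depends on neither $P$ nor $H$, so the second bound in (\ref{eq:W}) holds for large $P$. The tile sizes of the different types sum to $\Sigma/2$, and the claim follows.

Fix such a $P$, large enough also that $\eps M\ge J\Sigma$. Put
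\[
K=\Big\lfloor\frac{(1-3\eps)M}{\ell\Sigma}\Big\rfloor\ge\frac{(1-4\eps)M}{\ell\Sigma},\qquad L=\lfloor N/K\rfloor.
\]
By (\ref{eq:Pi}) we have $K|Y|\le|\Pi|$. So we can assign distinct points $\pi_{i,y}\in\Pi$ to the pairs $(i,y)$ with $0\le i<K$ and $y\in Y$. Since $K\le M$, we have $L\to\infty$ as $N\to\infty$. All error terms below are uniform in $H$.

\textit{Step 5: the selector.} Fix $\sigma$ as in Lemma~\ref{lem:chirp} with $\int\sigma^2\ge1-\eps$. For $0\le t<L$, $x\in X$, $h\in H_2$ and $\pi_{i,y}=(\alpha,\rho)$, define
\[
f(iL+t,\ y+x,\ h)=\sigma(t/L)\,F\Big(\frac{\alpha t}M+\frac{wt^2}Q+\frac{vt^2}{2ML}+\rho(x)+v\phi(h)\Big).
\]
Set $f=0$ on the fewer than $K$ remaining values of the first coordinate. Then $f$ has values in $[-\delta,1-\delta]$.

To estimate $\sum f^2$, fix $i,y,x,h$, expand $|F|^2$ and sum over $t$. The term indexed by $a\ne b$ contains the factor $e((j_a-j_b)t^2/(2ML))$, with $0<|j_a-j_b|<M$. Expanding its $Q$-periodic factor in characters and applying Lemma~\ref{lem:chirp} to $\sigma^2$ shows that it contributes $O(\sqrt L)$. The diagonal terms contribute $L(\int\sigma^2+o(1))\sum|c_a|^2$. Hence
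\[
\sum_gf(g)^2\ge(V-2\eps-o(1))n.
\]

Now consider $\hat f$ at a character $(\xi,\chi_1,\chi_2)$ of $\Z_N\times H_1\times H_2$, where $\xi\in\frac1N\Z/\Z$. Expand $F$ and use (\ref{eq:gauss}). The term indexed by $(i,y,a,l)$ vanishes unless $\chi_1|_X=a\cdot\rho$. In that case its modulus is
\[
\frac{|c_a|\,|X|\sqrt{|H_2|}}{\sqrt{D_a}}\ \Big|\sum_t\sigma(t/L)\,e\Big(\frac{j_at^2}{2ML}-\Big(\xi-\frac{a\cdot\alpha}M-\frac l{D_a}\Big)t\Big)\Big|.
\]
By Step 4, the surviving terms correspond to pairwise disjoint arcs $a\cdot\alpha/M+l/D_a+I_{j_a/M}$. So there are at most $M$ of them, and at most one of the arcs contains $\xi$. Lemma~\ref{lem:chirp} and (\ref{eq:ratio}) give
\[
|\hat f|^2\le\Big((1+\eps)\frac V\Sigma+o(1)\Big)LM|X|^2|H_2|.
\]
Since $n=N\ell|X|^2|H_2|$ and $LM\le N\ell\Sigma/(1-4\eps)$, the right side is at most $\big(\frac{1+\eps}{1-4\eps}V+o(1)\big)n$. This is less than $(V+3\eps)n$ for large $N$.
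\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

Suppose the theorem fails for some tolerance, along a sequence of pairs $(G,m)$ with $n\to\infty$. Pass to a subsequence in which $m/n\to\delta\in(0,1)$, and in which the exponents are bounded or tend to infinity. An abelian group of exponent $N$ has $\Z_N$ as a direct factor. So for every small $\eps$, Theorem~\ref{thm:bounded} or Theorem~\ref{thm:cyclic} shows that infinitely many members have a $3\eps$-selector.

A further subsequence therefore has $o(1)$-selectors. Since $m\,\mu_W(m,n)=(1+o(1))\sqrt{Vn}$, the sets given by Lemma~\ref{lem:select} eventually satisfy (\ref{eq:main}). This is a contradiction. \hfill$\blacksquare$

\section{Approaching the Welch Bound in Arbitrary Dimensions}
\label{sec:welch}

Let $\mu_\C(m,n)$ and $\mu_\R(m,n)$ be the least coherence of $n$ unit vectors in $\C^m$ and in $\R^m$. For $1<m<n-1$, Gerzon's bound allows a complex equiangular tight frame only if $n\le m^2$ and $n\le(n-m)^2$; see \cite{SH}. We now show that the Welch bound is asymptotically sharp in this entire range.

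Theorem~\ref{thm:main} supplies the middle of the range, and the two ends follow from the classical mutually unbiased bases \cite{WF}. In the real case we insert a Hadamard frame into a block design, following the idea of \cite{FMT,FJ}.

\begin{theorem}
\label{thm:welch}
As $n\to\infty$,
\begin{enumerate}
\item $\mu_\C(m,n)=(1+o(1))\mu_W(m,n)$, uniformly for $\sqrt n\le m\le n-\sqrt n$;
\item $\mu_\R(m,n)=(1+o(1))\mu_W(m,n)$, uniformly for $m/n$ in any compact subset of $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
It suffices to prove the upper bounds along sequences with $m/n\to\delta$.

1) If $0<\delta<1$, apply Theorem~\ref{thm:main} to $\Z_n$. For the other cases, let $p$ be an odd prime and consider the $p^2$ vectors
\[
u_{a,b}=\big(e((at^2+bt)/p)\big)_{t\in\Z_p}.
\]
Distinct vectors with the same $a$ are orthogonal. Vectors with different $a$ have an inner product of modulus $\sqrt p$.

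Suppose $\delta=0$, and let $p$ be the least odd prime with $p\ge m$. Then $p^2\ge n$, and $p-m=o(m/\log m)$ by the prime number theorem with its classical error term. Delete a uniformly random set of $p-m$ coordinates. By Hoeffding's inequality for sampling without replacement and a union bound, some choice leaves every inner product within $O(\sqrt{(p-m)\log p})=o(\sqrt m)$ of $m/p$ times its old value. After normalization the coherence is at most $(1+o(1))/\sqrt m$, which is asymptotic to $\mu_W$.

Suppose $\delta=1$, and let $p$ be the least odd prime with $p\ge n-m$. Put $s=\lfloor n/p\rfloor$, so that $s\le p$ and $s\to\infty$. The vectors $u_{a,b}/\sqrt p$ with $0\le a<s$ form $s$ orthonormal bases, so their Gram matrix $\mathbf G$ has eigenvalues $0$ and $s$. Thus $(s\mathbf I-\mathbf G)/(s-1)$ is the Gram matrix of $sp$ unit vectors in dimension $sp-p$. Adjoining $n-sp$ orthonormal vectors in new dimensions gives $n$ unit vectors in dimension $n-p\le m$. Their coherence is
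\[
\frac1{(s-1)\sqrt p}\sim\frac{\sqrt{n-m}}n\sim\mu_W.
\]

2) Fix $0<\eps<\delta$. Theorem~\ref{thm:main} for $\Z_2^r$ gives a real frame of $n_1=2^r\ge4$ unit vectors in $\R^{m_1}$, with $\delta-\eps<m_1/n_1<\delta$ and with coherence $\mu_1\le(1+\eps)\mu_W(m_1,n_1)$. Keep this frame fixed.

Let $s$ be the least positive multiple of $n_1$ such that $s-1$ is prime and $sv\ge n$, where $v=s(n_1-1)+1$. The prime number theorem in arithmetic progressions gives $sv=(1+o(1))n$. Since $s-1\equiv3\pmod4$, there is a Paley Hadamard matrix of order $s$.

Wilson's theorem \cite{Wilson} says that for large $v$ with $(n_1-1)\mid(v-1)$ and $n_1(n_1-1)\mid v(v-1)$, there is a family of $n_1$-element blocks in a $v$-element set that covers each pair exactly once. Our $v$ meets these conditions. There are $sv/n_1$ blocks, and each point lies in $s$ of them.

Give each block its own copy of $\R^{m_1}$, and label the fixed frame in that copy by the points of the block. For each point $x$ and each row of the Hadamard matrix, add the $s$ vectors labelled $x$ with the signs in that row, and divide by $\sqrt s$. This gives $sv\ge n$ unit vectors in dimension $svm_1/n_1$, which is at most $m$ for large $n$. Vectors from the same point are orthogonal, and vectors from different points share exactly one block. Hence
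\[
\mu_\R(m,n)^2\le\frac{\mu_1^2}{s^2}\le(1+\eps)^2\,\frac{n_1/m_1-1}{s(v-1)}\le\frac{(1+\eps)^2+o(1)}n\Big(\frac1{\delta-\eps}-1\Big).
\]
Since $\mu_W^2\sim(1/\delta-1)/n$ and $\eps$ is arbitrary, the result follows.
\end{IEEEproof}

\section{Conclusion}

At any fixed redundancy greater than $1$, every large abelian group Fourier matrix contains a tight frame that is equiangular up to a factor $1+o(1)$. In this regime the loss of order $\sqrt\kappa$ in the bounds of \cite{TH} can be removed entirely, and restricting the entries to $\pm1$ costs nothing to first order when $n$ is a power of $2$.

Our selections are not explicit, and we give no rate of convergence. The frames of \cite{TH} are explicit, and their bounds also cover growing redundancy and some nonabelian groups, which Theorem~\ref{thm:main} does not. We do not know whether (\ref{eq:main}) can be achieved in every abelian group when $m=n^{c}$ with $\frac12<c<1$, or whether it has an analogue for all finite groups.

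\appendix[Packing Tiles: Proof of Lemma~\ref{lem:pack}]

We use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]
\label{thm:kahn}
For every $s$ and $\eps>0$ there is an $\eta_0>0$ with the following property. Let $t$ be a nonnegative weighting of the edges of a finite $s$-uniform hypergraph. Suppose the edges through any vertex have total weight at most $1$, and the edges through any two distinct vertices have total weight at most $\eta_0$. Then there is a matching with at least $(1-\eps)\sum t$ edges.
\end{theorem}

Implied constants below depend only on $C$, and tiles of different types are regarded as different. Put $b=\sum b_i$. Each cell contains $O(1)$ tiles, so there are $O(\nu)$ tiles in all. By (\ref{eq:W}), the tuples that have two tiles in one cell have total mass $O(\eta)$. Remove them from $W$.

As in \cite{OAI1}, we first reserve space at random. Each cell independently chooses one type and one class of that type. A given class of type $i$ is chosen with probability
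\[
q_i=\frac{b_i}{r_ib}\ge C^{-3},
\]
and indeed $\sum r_iq_i=1$. Call a tile \textit{open} if its cell chose its class. Distinct open tiles are disjoint.

Give a tuple $\mathbf B=(B_1,\dots,B_s)$ the weight
\[
t(\mathbf B)=\frac\nu b\,\frac{W(\mathbf B)}{q_1\cdots q_s}
\]
if all its tiles are open, and weight $0$ otherwise. Its tiles lie in distinct cells, so
\[
\E\sum t\ge(1-\eps-O(\eta))\,\nu/b.
\]

Let $D(B)$ be the total weight of the tuples containing a tile $B$ of type $i$. By (\ref{eq:W}),
\[
\E\big[D(B)\mid B\text{ open}\big]=\frac\nu{bq_i}W(B_i=B)\le1.
\]
Given that $B$ is open, two tuples through $B$ have independent weights unless they share a second cell. For a fixed tuple through $B$, the tuples through $B$ that share a second cell with it have $W$-mass $O(\eta/\nu)$, again by (\ref{eq:W}). Since $t(\mathbf B)=O(\nu W(\mathbf B))$, the conditional variance of $D(B)$ is
\[
O(\nu^2)\cdot W(B_i=B)\cdot O(\eta/\nu)=O(\eta).
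\]
Also $D(B)=0$ when $B$ is not open. Hence $\E\max(D(B)-1,0)=O(\sqrt\eta)$. For small $\eta$, some outcome therefore satisfies
\[
\sum t-\sum_B\max(D(B)-1,0)\ge(1-2\eps)\,\nu/b.
\]

Fix this outcome. Go through the tiles in turn, and whenever the current weight through a tile exceeds $1$, scale down the weights through it until their sum is $1$. The loss at $B$ is at most $\max(D(B)-1,0)$, so total weight at least $(1-2\eps)\nu/b$ remains. The weight through any two distinct tiles is $O(\eta)$.

For small $\eta$, Theorem~\ref{thm:kahn} applies to the hypergraph whose vertices are the open tiles and whose edges are the tuples of positive weight. It gives at least $(1-3\eps)\nu/b$ tuples, no two of which share a tile. All their tiles are open, and so they are pairwise disjoint. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Welch} L. R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \textit{IEEE Trans. Inform. Theory}, vol. 20, pp. 397--399, 1974.

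\bibitem{SH} T. Strohmer and R. W. Heath Jr., ``Grassmannian frames with applications to coding and communication,'' \textit{Appl. Comput. Harmon. Anal.}, vol. 14, pp. 257--275, 2003.

\bibitem{XZG} P. Xia, S. Zhou, and G. B. Giannakis, ``Achieving the Welch bound with difference sets,'' \textit{IEEE Trans. Inform. Theory}, vol. 51, pp. 1900--1907, 2005.

\bibitem{DF} C. Ding and T. Feng, ``A generic construction of complex codebooks meeting the Welch bound,'' \textit{IEEE Trans. Inform. Theory}, vol. 53, pp. 4245--4250, 2007.

\bibitem{TH} M. Thill and B. Hassibi, ``Low-coherence frames from group Fourier matrices,'' arXiv:1509.05739, 2015.

\bibitem{LWCC} W. Lu, X. Wu, X. Cao, and M. Chen, ``Six constructions of asymptotically optimal codebooks via the character sums,'' arXiv:1911.00506, 2019.

\bibitem{WWFY} Y. Wei, J. Wang, F.-W. Fu, and W. Yin, ``New families of asymptotically optimal codebooks from vectorial dual-bent functions,'' arXiv:2606.29950, 2026.

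\bibitem{Schmidt} K.-U. Schmidt, ``Asymptotically optimal Boolean functions,'' \textit{J. Combin. Theory Ser. A}, vol. 164, pp. 50--59, 2019.

\bibitem{OAI1} OpenAI, ``Asymptotically minimal maxima of real Littlewood polynomials,'' preprint, github.com/openai/math, September 2026.

\bibitem{OAI2} OpenAI, ``Ultraflat real Littlewood polynomials,'' preprint, github.com/openai/math, October 2026.

\bibitem{Spencer} J. Spencer, ``Six standard deviations suffice,'' \textit{Trans. Amer. Math. Soc.}, vol. 289, pp. 679--706, 1985.

\bibitem{LSV} L. Lov\'asz, J. Spencer, and K. Vesztergombi, ``Discrepancy of set-systems and matrices,'' \textit{European J. Combin.}, vol. 7, pp. 151--160, 1986.

\bibitem{Korner} T. W. K\"orner, ``On a polynomial of Byrnes,'' \textit{Bull. London Math. Soc.}, vol. 12, pp. 219--224, 1980.

\bibitem{McFarland} R. L. McFarland, ``A family of difference sets in non-cyclic groups,'' \textit{J. Combin. Theory Ser. A}, vol. 15, pp. 1--10, 1973.

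\bibitem{BB} E. Bombieri and J. Bourgain, ``On Kahane's ultraflat polynomials,'' \textit{J. Eur. Math. Soc.}, vol. 11, pp. 627--703, 2009.

\bibitem{WF} W. K. Wootters and B. D. Fields, ``Optimal state-determination by mutually unbiased measurements,'' \textit{Ann. Physics}, vol. 191, pp. 363--381, 1989.

\bibitem{FMT} M. Fickus, D. G. Mixon, and J. C. Tremain, ``Steiner equiangular tight frames,'' \textit{Linear Algebra Appl.}, vol. 436, pp. 1014--1027, 2012.

\bibitem{FJ} M. Fickus and J. Jasper, ``Equiangular tight frames from group divisible designs,'' \textit{Des. Codes Cryptogr.}, vol. 87, pp. 1673--1697, 2019.

\bibitem{Wilson} R. M. Wilson, ``An existence theory for pairwise balanced designs, III: Proof of the existence conjectures,'' \textit{J. Combin. Theory Ser. A}, vol. 18, pp. 71--79, 1975.

\bibitem{Kahn} J. Kahn, ``A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,'' \textit{Random Structures Algorithms}, vol. 8, pp. 149--157, 1996.

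\end{thebibliography}

\end{document}
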